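\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cO{{\cal O}}
\newcommand\ov{\overline}

\begin{document}
\title{Fake generalized Kummer varieties and their periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

O'Grady~\cite{ogdual} proved that a generic double EPW-sextic and its dual
have isomorphic polarized Hodge structures on their primitive second
cohomology. Double EPW-sextics came out of his program~\cite{ognum} for
recognizing deformations of $(K3)^{[2]}$ from the cup product. That
recognition problem was solved by Debarre, Huybrechts, Macr\`i and
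Voisin~\cite{dhmv}, and Fu, Wang and Zheng~\cite{fwz} have weakened the
hypothesis to $b_2=23$. These statements, like the Torelli theorems, apply to
manifolds already known to be hyperk\"ahler, i.e.~compact K\"ahler, simply
connected, and with $H^{2,0}$ spanned by a symplectic form. Here we drop that
assumption. We ask what can be said of a compact K\"ahler manifold which has
the cohomology ring and the periods of a hyperk\"ahler manifold.

In dimension $2$ the canonical class need not vanish: Kodaira~\cite{kod}
obtained homotopy $K3$ surfaces of Kodaira dimension $1$ by logarithmic
transformations. In higher dimension the cup product is much more restrictive.
For a hyperk\"ahler manifold $X$ of dimension $2n$ one has Fujiki's
relation~\cite{fuj}
\begin{equation}\label{fujiki}
\int_X x^{2n}=c\,q(x)^n,\qquad x\in H^2(X;\CC),
\end{equation}
where $c>0$ and the Beauville--Bogomolov form $q$ has signature $(3,b_2-3)$.
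This already excludes the Hilbert square of one of Kodaira's surfaces $S$.
Indeed let $\Xi\subset S^{[2]}$ be the exceptional divisor and let $x$ be
induced by a K\"ahler class $x_S$ on $S$. Then $x^4>0$, $\Xi\cdot x^3=0$ and
$\Xi^3\cdot x=\pm 8K_S\cdot x_S\neq0$, which is incompatible
with~(\ref{fujiki}).

Our main result is that fake hyperk\"ahler manifolds nevertheless exist in
arbitrarily large dimension. For an abelian surface $A$ let
$K_n(A)\subset A^{[n+1]}$ be the fiber over $0$ of the summation map. This is
the generalized Kummer variety, a hyperk\"ahler manifold of dimension
$2n$~\cite{beau}.

\begin{thm}\label{main}
Let $p=n+1$ be an odd prime, let $E,F$ be elliptic curves, and let
$X:=K_n(E\times F)$. For every $k\ge1$ there is a smooth projective variety
$Y_k$ of dimension $2n$ with the following properties.
\begin{itemize}
\item[(1)] There is an isomorphism of graded rings
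$$\Phi\colon H^*(X;\ZZ[1/p])\overset{\sim}{\longrightarrow}
H^*(Y_k;\ZZ[1/p])$$
which respects the orientations and the Hodge structures in all degrees.
\item[(2)] The rational Chow motives of $X$ and $Y_k$ are isomorphic.
\item[(3)] $K_{Y_k}$ is semiample and $Y_k$ has Kodaira dimension $n$.
\item[(4)] $\pi_1(Y_k)\cong\ZZ/(p)$.
\end{itemize}
The $Y_k$ with $k$ prime to $p$ are pairwise not deformation equivalent.
\end{thm}

Informally: the rational cohomology ring, the periods and the motive do not
detect whether the canonical class vanishes, and they do not bound the number
of deformation types. The second result goes in the opposite direction. For
any deformation type with $b_2\neq4$, the cohomology ring forces
hyperk\"ahler geometry away from a canonical divisor.

\begin{thm}\label{metric}
Let $Y$ be a compact K\"ahler manifold of dimension $2n\ge4$ with
$b_2(Y)\neq4$. Suppose that $H^*(Y;\RR)$ is isomorphic, as a graded algebra,
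to the cohomology of a hyperk\"ahler manifold. Then $H^{2,0}(Y)\neq0$, and for
every non-zero $\sigma\in H^{2,0}(Y)$ the following hold.
\begin{itemize}
\item[(1)] $\sigma^n\neq0$, so that $D_\sigma:={\rm div}(\sigma^n)$ is an
effective canonical divisor.
\item[(2)] Every K\"ahler class on $Y$ contains a closed positive
$(1,1)$-current with bounded coefficients whose restriction to
$Y\setminus D_\sigma$ is a smooth K\"ahler metric for which $\sigma$ is
parallel. In particular this metric has holonomy in $Sp(n)$.
\end{itemize}
\end{thm}

These results fall short of the central question, namely whether a compact
K\"ahler manifold \emph{homeomorphic} to a hyperk\"ahler manifold of dimension
at least $4$ is hyperk\"ahler. Our examples are not simply connected, and we
have no example with the cohomology ring of $(K3)^{[2]}$.

Theorem~(\ref{metric}) is proved by exhibiting Fujiki's relation as the
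equality case of an inequality valid on all compact K\"ahler manifolds of even
dimension. The inequality is related to Verbitsky's Wirtinger inequality for
subvarieties of hyperk\"ahler manifolds~\cite{verb}. Its proof follows the
Monge--Amp\`ere proof of the Khovanskii--Teissier inequalities,
see~\cite{gromov}.

The proof of Theorem~(\ref{main}) has two steps. First we find a Lagrangian
fibration $X\to\PP^n$ and a group $G\cong\ZZ/(p)$ which acts on each fiber and
is homotopically trivial on all but finitely many of them. Then we replace
$X\to X/G$ by another $G$-cover $Y_k\to X/G$ which agrees with it near the
exceptional fibers. The non-invariant cohomology is concentrated on those
fibers and hence does not change. The replacement is a logarithmic
transformation along a hypersurface of $\PP^n$; such transformations over
higher-dimensional bases were used by Bogomolov and Tschinkel~\cite{bt} for
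another purpose. Localizing cohomology by means of a connected group acting on
the fibers is the idea behind the homotopy lemma of Laumon and
Ng\^o~\cite{ln}.

Section~(\ref{secfujiki}) contains the inequality and the proof of
Theorem~(\ref{metric}). In Section~(\ref{secexamples}) we construct $Y_k$, and
in Section~(\ref{secproof}) we compute its invariants.

\vskip 2mm
\noindent{\bf Notation:} Manifolds are connected and Chow groups have rational
coefficients. Given a map $W\to B$ and $U\subset B$, we let $W_U$ be the
inverse image of $U$.

\section{Fujiki's relation as an equality case}\label{secfujiki}

\subsection{The inequality}

Let $Y$ be a compact K\"ahler manifold of dimension $2n\ge4$, let $\sigma$ be
a holomorphic $2$-form and let $\alpha$ be a K\"ahler class. By type
considerations there are numbers $m_0,\ldots,m_n$ such that
\begin{equation}\label{defm}
\int_Y(\alpha+s\sigma+t\ov\sigma)^{2n}
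=\sum_{j=0}^n\binom nj m_j\,(st)^j .
\end{equation}
We have $m_0>0$, and $m_n>0$ if and only if $\sigma^n\neq0$.

\begin{prp}\label{ineq}
Keep notation as above and suppose that $\sigma^n\neq0$. Then
\begin{equation}\label{maclaurin}
m_j\ge m_0^{1-j/n}\,m_n^{j/n},\qquad 0<j<n.
\end{equation}
If equality holds for one such $j$, then $\alpha$ contains a current as in
Item~(2) of Theorem~(\ref{metric}).
\end{prp}

\begin{proof}
Let $\omega_0$ be a K\"ahler form in $\alpha$, and choose $C>0$ so that
$C\int_Y(\sigma\ov\sigma)^n=m_0$. The ratio
$C(\sigma\ov\sigma)^n/\omega_0^{2n}$ is the squared norm of the holomorphic
section $\sigma^n$ for a smooth metric on $K_Y$. Yau's theorem on degenerate
Monge--Amp\`ere equations (Section~5 of~\cite{yau}) therefore gives a closed
positive current $\omega=\omega_0+i\partial\ov\partial\varphi$ which has
bounded coefficients, is a smooth K\"ahler form on $Y^0:=Y\setminus D_\sigma$,
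and satisfies
\begin{equation}\label{ma}
\omega^{2n}=C\,\sigma^n\wedge\ov\sigma^n .
\end{equation}
In particular $\omega$ is Ricci-flat on $Y^0$. Since $\varphi$ has bounded
Laplacian, it is a limit of smooth functions in $W^{2,r}$ for every finite
$r$. Hence the left-hand side of~(\ref{defm}) is the integral over $Y^0$ of
$(\omega+s\sigma+t\ov\sigma)^{2n}$.

At a point of $Y^0$ choose linear coordinates on the tangent space such that
$$\omega=i\sum_{a=1}^{2n}dz_a\wedge d\ov z_a,\qquad
\sigma=\sum_{a=1}^n\lambda_a\,dz_{2a-1}\wedge dz_{2a},\qquad\lambda_a>0.$$
Computing on each of the $n$ coordinate planes we get
$$(\omega+s\sigma+t\ov\sigma)^{2n}
=\prod_{a=1}^n(1+st\lambda_a^2)\,\omega^{2n}.$$
Let $\mu_j$ be the average of the products
$\lambda_{a_1}^2\cdots\lambda_{a_j}^2$ over $a_1<\cdots<a_j$. Then
$m_j=\int_{Y^0}\mu_j\,\omega^{2n}$. By~(\ref{ma}) the function $\mu_n$ is
constant, and hence equal to $m_n/m_0$. The inequality between arithmetic and
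geometric means gives $\mu_j\ge\mu_n^{j/n}$. Integrating we
get~(\ref{maclaurin}).

Suppose that equality holds for some $0<j<n$. By continuity
$\mu_j=\mu_n^{j/n}$ on all of $Y^0$. Thus $\lambda_1=\cdots=\lambda_n$ at
every point, and the common value is constant because $\mu_n$ is. It follows
that $|\sigma|^2$ is constant on $Y^0$. For a holomorphic form on a Ricci-flat
K\"ahler manifold, Bochner's formula states pointwise that the Laplacian of
$|\sigma|^2$ is a non-zero constant multiple of $|\nabla\sigma|^2$. Hence
$\nabla\sigma=0$.
\end{proof}

\subsection{Proof of Theorem~(\ref{metric})}

Let $b:=b_2(Y)$. By hypothesis $\int_Yx^{2n}=c\,q(x)^n$ for a real $c\neq0$
and a real quadratic form $q$ of signature $(3,b-3)$. Let $\alpha$ be a
K\"ahler class. Replacing $(q,c)$ by $(-q,(-1)^nc)$ if necessary, we may
assume that $q(\alpha)>0$ and $c>0$. The signature of $q$ is now $(3,b-3)$ or
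$(b-3,3)$. Differentiating Fujiki's relation at $\alpha$ we get
\begin{align}
\int_Yx\,\alpha^{2n-1}&=c\,q(\alpha)^{n-1}q(x,\alpha),\label{polone}\\
(2n-1)\int_Yx^2\alpha^{2n-2}&=c\,q(\alpha)^{n-1}q(x)
\qquad\text{if $q(x,\alpha)=0$.}\label{poltwo}
\end{align}
By the Hodge--Riemann relations $q$ has signature $(1+2h^{2,0},h^{1,1}-1)$.
Since $b\neq4$ it follows that $h^{2,0}>0$.

Let $0\neq\sigma\in H^{2,0}(Y)$. Equations~(\ref{polone}) and~(\ref{poltwo})
give $q(\sigma,\alpha)=q(\sigma)=0$ and $q(\sigma,\ov\sigma)>0$. Hence the
left-hand side of~(\ref{defm}) equals
$c\,(q(\alpha)+2st\,q(\sigma,\ov\sigma))^n$, that is
$$m_j=c\,q(\alpha)^{n-j}\,(2q(\sigma,\ov\sigma))^j .$$
In particular $m_n>0$, which is Item~(1). The $m_j$ form a geometric
progression, so equality holds in~(\ref{maclaurin}), and Item~(2) follows from
Proposition~(\ref{ineq}).\qed

\section{Explicit examples}\label{secexamples}

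\subsection{A translation of $K_n(E\times F)$}

From now on $p=n+1$ is an odd prime, $A:=E\times F$ and $X:=K_n(A)$. Let
$B\cong\PP^n$ be the linear system of effective degree-$p$ divisors on $E$
with sum $0$. Sending a subscheme to the projection to $E$ of its associated
cycle defines a surjective morphism
$$f\colon X\to B .$$
The fiber over a reduced divisor is the $n$-dimensional abelian variety
\begin{equation}\label{genfiber}
\{(y_1,\ldots,y_p)\in F^p\mid y_1+\cdots+y_p=0\}.
\end{equation}
Thus $f$ is a Lagrangian fibration, and all its fibers have dimension $n$
by~\cite{matequi}. It has the section $b\mapsto b\times\{0\}$. We let
$\ell:=c_1(f^*\cO_B(1))$.

Choose $\epsilon\in F$ of order $p$. Translation by $(0,\epsilon)$ induces an
automorphism $g$ of $X$ of order $p$. It preserves the symplectic form and
$f\circ g=f$. Let $G:=\langle g\rangle$, and consider the finite set
$$\Sigma:=\{p\cdot[a]\mid a\in E[p]\}\subset B .$$

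\begin{lmm}\label{connected}
Keep notation as above.
\begin{itemize}
\item[(1)] Every fixed point of $g$ lies in $X_\Sigma$.
\item[(2)] Let $b\in B\setminus\Sigma$. There is an abelian variety acting on
the reduced fiber $X_b$ such that $g$ acts as one of its torsion points. In
particular $g|_{X_b}$ is homotopic to the identity.
\end{itemize}
\end{lmm}

\begin{proof}
The orbits of $(0,\epsilon)$ on $A$ have $p$ elements. Hence an invariant
subscheme of length $p$ is a single orbit, and so it lies in one fiber of
$A\to E$. This proves Item~(1).

Let $b=\sum_{i=1}^rd_i[a_i]$ with the $a_i$ distinct and $d_i>0$. Since
$b\notin\Sigma$ we have $r\ge2$. Since $\sum d_i=p$ is prime, it follows that
$\gcd(d_1,\ldots,d_r)=1$. Thus
$$P_b:=\{(y_1,\ldots,y_r)\in F^r\mid d_1y_1+\cdots+d_ry_r=0\}$$
is isomorphic to $F^{r-1}$. A point of $X_b$ is a disjoint union
$Z_1\sqcup\cdots\sqcup Z_r$, where $Z_i$ has length $d_i$ and is supported on
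$\{a_i\}\times F$. We let $(y_i)\in P_b$ act by translating each $Z_i$ by
$(0,y_i)$. This preserves the sum in $A$, and $g$ acts as
$(\epsilon,\ldots,\epsilon)\in P_b$.
\end{proof}

\subsection{The varieties $Y_k$}

Let $k\ge1$, let $s\in H^0(\cO_B(pk))$ be general, and let $\Delta$ be its
divisor. Then $\Delta$ is smooth and disjoint from $\Sigma$, and $f^*\Delta$
is smooth by Bertini's theorem. Let $B'\to B$ be the cyclic cover defined by
$z^p=s$ in the total space of $\cO_B(k)$. Then
$$X':=X\times_BB'=\{(x,z)\mid z^p=s(f(x))\}$$
is the cyclic cover of $X$ branched along $f^*\Delta$, and hence it is smooth,
connected and projective. Fix a primitive $p$-th root of unity $\zeta$ and let
$$\gamma(x,z):=(g(x),\zeta z).$$
A fixed point of $\gamma$ has $z=0$ and $g(x)=x$. By Lemma~(\ref{connected})
it would lie over $\Delta\cap\Sigma=\emptyset$. Since $p$ is prime,
$\langle\gamma\rangle$ acts freely, and therefore
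$$Y=Y_k:=X'/\langle\gamma\rangle$$
is a smooth projective variety. Let $h\colon Y\to B$ be the map induced by
$f$. We let $G$ act on $Y$ by $g[x,z]:=[g(x),z]$. The automorphisms $\gamma$
and $(x,z)\mapsto(g(x),z)$ generate the action of $G\times\mu_p$ on $X'$, and
hence
\begin{equation}\label{samequotient}
Y/G=X/G=:Q .
\end{equation}
We let $\rho_X\colon X\to Q$ and $\rho_Y\colon Y\to Q$ be the quotient maps.

\begin{lmm}\label{local}
Keep notation as above.
\begin{itemize}
\item[(1)] Let $U\subset B\setminus\Delta$ be a disjoint union of open balls.
There is a $G$-equivariant biholomorphism $X_U\cong Y_U$ over $Q$.
\item[(2)] If $b\in\Delta$ then $G$ acts trivially on the reduced fiber $Y_b$.
\end{itemize}
\end{lmm}

\begin{proof}
Choose a holomorphic $p$-th root $r$ of $s$ over $U$. Then
$x\mapsto[x,r(f(x))]$ is the required biholomorphism. Over $\Delta$ we have
$[g(x),0]=[\gamma(x,0)]=[x,0]$.
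\end{proof}

\section{Proof of Theorem~(\ref{main})}\label{secproof}

Throughout this section $W$ denotes either $X$ or $Y$, with its map to $B$.
We set
$$R:=\ZZ[1/p],\qquad e:=1-\frac1p\sum_{i=0}^{p-1}g^i\in R[G].$$
Thus $e$ is the idempotent complementary to the projector on the invariants.

\subsection{The cohomology ring}

Cohomology is taken with coefficients in $R$. Let $U\subset B\setminus\Delta$
be a disjoint union of small balls centered at the points of $\Sigma$. We
identify $X_U$ with $Y_U$ by Lemma~(\ref{local}) and call this space $N$. Let
$j_W\colon H_c^*(N)\to H^*(W)$ be extension by zero.

\begin{lmm}\label{support}
Extension by zero and restriction give isomorphisms
$$eH_c^*(N)\overset{\sim}{\longrightarrow}eH^*(W)
\overset{\sim}{\longrightarrow}eH^*(W_\Sigma).$$
\end{lmm}

\begin{proof}
By Lemmas~(\ref{connected}) and~(\ref{local}) we have $eH^*(W_b)=0$ for all
$b\notin\Sigma$. By proper base change, $e$ annihilates all the direct image
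sheaves of $R_W$ over $B\setminus\Sigma$. Since $e$ is idempotent, the Leray
spectral sequences give
$$eH^*(W_{B\setminus U})=0,\qquad eH_c^*(W_{B\setminus\Sigma})=0.$$
The lemma follows from the exact sequences of the closed subsets
$W_{B\setminus U}$ and $W_\Sigma$ of $W$.
\end{proof}

Since $|G|$ is invertible in $R$, the map $\rho_W^*$ identifies $H^*(Q)$ with
$H^*(W)^G$. Thus
\begin{equation}\label{decomposition}
H^*(W)=\rho_W^*H^*(Q)\oplus j_W(eH_c^*(N)),
\end{equation}
and we get an isomorphism of graded $R$-modules $\Phi\colon H^*(X)\to H^*(Y)$
by setting
$$\Phi(\rho_X^*a+j_Xu):=\rho_Y^*a+j_Yu,\qquad
a\in H^*(Q),\quad u\in eH_c^*(N).$$
We claim that
\begin{equation}\label{allu}
\Phi(j_Xu)=j_Yu\qquad\text{for all $u\in H_c^*(N)$.}
\end{equation}
It suffices to check this for $G$-invariant $u$. In that case $u$ is the
pull-back of some $u_0\in H_c^*(Q_U)$. If $a\in H^*(Q)$ is the extension by
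zero of $u_0$, then $j_Wu=\rho_W^*a$ for both choices of $W$. This
proves~(\ref{allu}).

For $a\in H^*(Q)$ and $u,u'\in H_c^*(N)$ we have
$$\rho_W^*a\cup j_Wu=j_W\big((\rho_W^*a)|_N\cup u\big),\qquad
j_Wu\cup j_Wu'=j_W(u\cup u').$$
The class $(\rho_W^*a)|_N$ does not depend on $W$. Hence~(\ref{allu}) shows
that $\Phi$ is multiplicative. Taking $u$ of degree $4n$ in~(\ref{allu}) shows
that $\Phi$ respects the orientations.

After tensoring with $\QQ$, Decomposition~(\ref{decomposition}) is one of
Hodge structures. On the first summand $\Phi$ is a morphism of Hodge
structures because $\rho_X$ and $\rho_Y$ are algebraic. On the second it is
the composition
$$eH^*(X)\overset{\sim}{\longrightarrow}eH^*(X_\Sigma)=eH^*(Y_\Sigma)
\overset{\sim}{\longleftarrow}eH^*(Y),$$
whose arrows are isomorphisms of mixed Hodge structures. This proves Item~(1).

\subsection{The motive}

\begin{lmm}\label{chow}
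Let $T$ be a scheme of finite type over $\CC$, with trivial action of $G$.
Then $e\,CH_*(W_{B\setminus\Sigma}\times T)=0$.
\end{lmm}

\begin{proof}
Let $\eta$ be a scheme-theoretic point of $B\setminus\Sigma$. The arguments
for Lemmas~(\ref{connected}) and~(\ref{local}) apply over the algebraic
closure of its residue field. Hence $g$ acts on the reduced geometric fiber
$W_{\ov\eta}\times T$ as a torsion point $t$ of an abelian variety $P$,
possibly $P=0$. We have $[t]=[0]$ in $CH_0(P)$, because $P$ is a power of $F$
and a torsion point of an elliptic curve is rationally equivalent to the
origin with rational coefficients. Thus $g$ acts trivially on
$CH_*(W_{\ov\eta}\times T)$, and hence on its subgroup
$CH_*(W_\eta\times T)$.

Now let $\xi=e\xi$ be supported over a closed subset
$C\subset B\setminus\Sigma$. By what we have just proved, $\xi$ vanishes over
the generic points of $C$. By the localization sequence it is supported over a
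closed subset of smaller dimension. We apply $e$ again and conclude by
induction on $\dim C$.
\end{proof}

View $e$ as a projector in $CH_{2n}(W\times W)$. It is equal to its transpose,
so it is obtained from the diagonal by applying $e$ on both factors. Use
Lemma~(\ref{chow}) on the first factor with $T=W$, and then on the second
factor with $T=W_\Sigma$. It follows that $e$ is represented by a cycle
supported on $W_\Sigma\times W_\Sigma$.

Since $\dim W_\Sigma=n$, this cycle is a linear combination of products
$Z\times Z'$ of $n$-dimensional subvarieties. Hence the motive $(W,e)$ is a
direct summand of a sum of copies of the $n$-th power ${\mathbb L}^n$ of the
Lefschetz motive. Therefore
$$\mathfrak h(W)\cong\mathfrak h(Q)\oplus({\mathbb L}^n)^{\oplus r_W},
\qquad r_W=\dim eH^*(W;\QQ),$$
where $\mathfrak h(Q)$ is the motive of the quotient variety $Q$. By
Lemma~(\ref{support}) we have $r_X=r_Y$. This proves Item~(2).

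\subsection{The canonical class}

The pull-back to $X'$ of the symplectic form of $X$ is $\gamma$-invariant, so
it descends to a holomorphic $2$-form $\sigma$ on $Y$. On $X'$ its $n$-th
power vanishes to order $p-1$ along $\{z=0\}$ and nowhere else. Let
$D\subset Y$ be the image of $\{z=0\}$. Since $X'\to Y$ is \'etale,
$$D_\sigma=(p-1)D,\qquad h^*\Delta=pD .$$
Thus $\cO_Y(pK_Y)\cong h^*\cO_B((p-1)pk)$, and Item~(3) follows.

The map $h$ factors through $Q$, so in $H^2(Y;R)$ we have
$$c_1(K_Y)=(p-1)k\,\Phi(\ell).$$
Let $I_k\subset R$ be the ideal of values taken on $c_1(K_{Y_k})$ by the
$R$-linear forms on $H^2(Y_k;R)$. It is a deformation invariant. By the above
formula $I_k=kI_1$ and $I_1\neq0$. Hence the ideals $I_k$ for $k$ prime to $p$
are pairwise distinct. This proves the last assertion of the theorem.

\subsection{The fundamental group}

Since $\langle\gamma\rangle$ acts freely, it suffices to show that $X'$ is
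simply connected.

First we show that $B'$ is simply connected. As $n\ge2$ and $\Delta$ is
smooth, Zariski's theorem says that $\pi_1(B\setminus\Delta)$ is cyclic of
order $pk$, generated by a meridian of $\Delta$. Its subgroup of index $p$ is
generated by the $p$-th power of the meridian. This is a meridian of the
ramification divisor of $B'\to B$, and so it is trivial in $\pi_1(B')$.

Let $B^0\subset B'$ be the inverse image of the set of reduced divisors not in
$\Delta$. Over $B^0$ the map $X'\to B'$ is a fiber bundle with
fiber~(\ref{genfiber}), and it has a section which extends to all of $B'$. The
fundamental group of the fiber is $H_1(F;\ZZ)\otimes A_n$, where
$A_n\subset\ZZ^p$ is the lattice of vectors with sum zero. We get a surjection
$$\big(H_1(F;\ZZ)\otimes A_n\big)\rtimes\pi_1(B^0)\longrightarrow\pi_1(X').$$
On $\pi_1(B^0)$ it factors through $\pi_1(B')=1$. Hence $\pi_1(X')$ is a
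quotient of the monodromy coinvariants of $H_1(F;\ZZ)\otimes A_n$.

The monodromy acts by permuting the $p$ points of a divisor. In a small
neighborhood of a point of $\Sigma$ it is already the full symmetric group,
and $B'\to B$ is a local isomorphism there. Since $p\ge3$, for every root
$v\in A_n$ there is $w\in A_n$ with $(v,w)=1$. The transposition associated to
$v$ sends $w$ to $w-v$. The roots generate $A_n$, so the coinvariants vanish.
This proves Item~(4) and finishes the proof of Theorem~(\ref{main}).\qed

\end{document}
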